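\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{why}[1][Proof]{\proof[#1]\mbox{}}{\endproof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\newcommand{\s}{\subseteq}
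\newcommand{\fsp}[2]{{}^{#1}{#2}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}

\title{On the lengths of strong chains of sets and functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inamdar proved that $[\omega_2]^{\aleph_2}$ has no chain of length $\omega_3$ increasing modulo finite. We show in ZFC that for every cardinal $\kappa\geq\aleph_2$, there is no such chain of length $\kappa^+$ in $[\kappa]^\kappa$. The same holds modulo $[\kappa]^{<\theta}$ whenever $\theta^+<\kappa$. For successor $\kappa>\theta^+$ we characterise, in terms of PCF theory, when ${}^\kappa\mu$ has a long chain modulo $[\kappa]^{<\theta}$. It follows that there is none if $\mu<\aleph_\kappa$, whether or not $\kappa$ is a successor. Outside a bounded set of exceptions, we also determine all the lengths of strictly increasing chains in ${}^\kappa\kappa$.
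\end{abstract}

\maketitle

\section{Introduction}

In what follows $\theta$ and $\kappa$ are infinite cardinals, $\lambda$ is an infinite regular cardinal, and $\mu$ is a cardinal which may be finite.

Two orders on ordinal-valued functions arise from the ideal $[\kappa]^{<\theta}$, where $\theta<\kappa$. For functions $f,g$ on a set $X$ of size $\kappa$, abbreviate $\{i\in X\mid f(i)<g(i)\}$ by $[f<g]$, and likewise for other relations. Following \cite{inamdar}, we write
\begin{itemize}
\item $f\ll_\theta g$ if $|[f\geq g]|<\theta$;
\item $f<_\theta g$ if $|[f>g]|<\theta$ and $|[f<g]|=\kappa$.
\end{itemize}
The first relation implies the second. A \emph{chain} is an increasing sequence indexed by an ordinal, its \emph{length}. We identify sets with their characteristic functions, so a chain in $(\fsp\kappa2,<_\theta)$ is a chain of subsets of $\kappa$.

The subject goes back to questions of Hajnal and Szentmikl\'ossy about $\omega_1$, which were answered by Koszmider.

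\begin{theorem}[\cite{koszmidersets,koszmiderfunctions}]\label{koszmider}
It is consistent that $(\fsp{\omega_1}2,<_{\aleph_0})$ has a chain of length $\omega_2$, and it is consistent that $(\fsp{\omega_1}{\omega_1},\ll_{\aleph_0})$ has one.
\end{theorem}

Shelah \cite{shelah} found that matters change once $\theta^+<\kappa$: if $\kappa\leq\mu$ and $\cof([\mu]^\theta,\s)=\mu$, then $(\fsp\kappa\mu,\ll_\theta)$ has no chain of length $\mu^+$. Inamdar extended this to the weaker order, and to some cases where the covering hypothesis may fail. Recall that $\kappa$ is a \emph{fixed point} if $\kappa=\aleph_\kappa$.

\begin{theorem}[{\cite[Theorems A, B, C]{inamdar}}]\label{inamdar}
\leavevmode
\begin{enumerate}
\item $(\fsp{\theta^{++}}{\theta^{++}},<_\theta)$ has no chain of length $\theta^{+3}$. Hence neither does $(\fsp{\theta^{++}}2,<_\theta)$.
\item If $\kappa>\theta$ is a limit cardinal and not a fixed point, then $(\fsp\kappa\kappa,\ll_\theta)$ has no chain of length $\kappa^+$.
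\item If $\theta\leq\mu<\aleph_{\theta^{++}}$, then $(\fsp{\theta^{++}}\mu,\ll_\theta)$ has no chain of length $\mu^+$.
\end{enumerate}
\end{theorem}

There are versions of (i) for other $\kappa$ in \cite[\S3]{inamdar}. They assume a bound on a meeting number of $\kappa$, together with either $\theta^+<\cf(\kappa)$ or a partition relation. Our first result removes all of these assumptions for sets, and also weakens the requirement on the differences.

\begin{thma}
Suppose that $\theta^+<\kappa$. Then no sequence $\seq{S_\alpha\mid\alpha<\kappa^+}$ of subsets of $\kappa$ satisfies, for all $\alpha<\beta<\kappa^+$,
$$|S_\alpha\setminus S_\beta|<\theta\quad\text{and}\quad|S_\beta\setminus S_\alpha|\geq\theta^{++}.$$
In particular, $(\fsp\kappa2,<_\theta)$ has no chain of length $\kappa^+$.
\end{thma}

This covers, for example, $\aleph_\omega$ and all weakly inaccessible cardinals. The length is optimal, since unions of disjoint sets of size $\kappa$ give chains of every length below $\kappa^+$. For $\theta=\aleph_0$, Theorem~\ref{koszmider} shows that $\kappa=\theta^+$ cannot be allowed, and that $\theta^{++}$ cannot be lowered to $\theta^+$.

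For functions, we are guided by two problems.

\begin{question}[{\cite[Question 1.7]{inamdar}}]\label{question}
Which ordinals occur as lengths of chains in $(\fsp\kappa\kappa,\ll_\theta)$?
\end{question}

\begin{conjecture}[\cite{shelah}]\label{conjecture}
If $\theta$ is a successor cardinal and $\mu\geq\theta$, then $(\fsp{\theta^{++}}\mu,\ll_\theta)$ has no chain of length $\mu^+$.
\end{conjecture}

A connection between long chains and PCF theory is pointed out in \cite{shelah}, and \cite[\S6]{she410} relates almost disjoint families to PCF theory under assumptions on cardinal exponentiation. We obtain an exact equivalence with no such assumption. It shows in particular that the two orders behave alike.

\begin{thmb}
Suppose that $\kappa>\theta^+$ is a successor cardinal and that $\lambda>\kappa,\mu$. The following are equivalent:
\begin{enumerate}
\item $(\fsp\kappa\mu,<_\theta)$ has a chain of length $\lambda$;
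\item $(\fsp\kappa\mu,\ll_\theta)$ has a chain of length $\lambda$;
\item there is a set $\fa$ of $\kappa$ regular cardinals in the interval $(\kappa,\mu]$ such that $\max\pcf(\fb)\geq\lambda$ for every $\fb\in[\fa]^\theta$.
\end{enumerate}
\end{thmb}

Clause (iii) requires $\mu$ to be large, and this leads to the next theorem.

\begin{thmc}
Suppose that $\theta^+<\kappa$. Then $(\fsp\kappa\mu,<_\theta)$ has no chain of length $(\kappa+\mu)^+$, provided that one of the following holds:
\begin{enumerate}
\item $\mu<\aleph_\kappa$;
\item $\kappa\geq\beth_\omega(\theta)$;
\item $\mu=\kappa$, and there are fewer than $\kappa$ fixed points below $\kappa$.
\end{enumerate}
\end{thmc}

Clause (i) contains all three parts of Theorem~\ref{inamdar}, apart from the elementary case $\mu<\theta^{++}$ of the third, and it applies to the weaker order throughout. For $\ll_\theta$, clause (ii) is a direct consequence of the revised GCH, as is indicated in \cite{shelah}. What is new there is the passage to $<_\theta$.

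Call $\kappa$ \emph{$\theta$-exceptional} if $\theta<\kappa<\beth_\omega(\theta)$ and there are $\kappa$ many fixed points below $\kappa$. There are no such cardinals if, for instance, $\theta^{+\omega}$ is a strong limit. Our last result lowers the forbidden length from $\kappa^+$ to $\kappa+1$, which answers Question~\ref{question} for the cardinals to which it applies.

\begin{thmd}
Suppose that $\kappa\geq\theta^{+3}$ is neither $\theta$-exceptional nor the successor of a $\theta$-exceptional cardinal. Then the lengths of chains in $(\fsp\kappa\kappa,\ll_\theta)$ are exactly the ordinals $\eta\leq\kappa$.
\end{thmd}

While Theorem~A covers every $\kappa>\theta^+$, the results on functions leave some cases open. We do not know whether $(\fsp\kappa\kappa,\ll_\theta)$ can have a chain of length $\kappa^+$ when $\kappa$ is $\theta$-exceptional, nor whether it can have one of length $\kappa+1$ when $\kappa=\theta^{++}$. We also do not settle Conjecture~\ref{conjecture}. Theorem~B turns it into an equivalent statement of PCF theory, and Corollary~\ref{weakhypothesis} shows that it follows from Shelah's Weak Hypothesis.

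The paper is organised as follows. Section~\ref{sectionprep} contains the counting argument of Shelah and Inamdar in the form we need, and the facts that we quote. Theorem~A is proved in Section~\ref{sectionsets}, Theorems B and C in Section~\ref{sectionweak}, and Theorem~D in Section~\ref{sectionstrong}.

\section{Preparatory lemmata}\label{sectionprep}

The letters $\rho,\sigma,\nu,\vartheta,\varkappa$ denote infinite cardinals. It will be convenient to let functions take values in an arbitrary ordinal $\gamma$.

\subsection{Monotone sequences}

\begin{definition}
Let $\vec f=\seq{f_\alpha\mid\alpha<\lambda}$ be a sequence of ordinal-valued functions on a set $X$.
\begin{enumerate}
\item $\vec f$ is \emph{$\theta$-monotone} if $|[f_\alpha>f_\beta]|<\theta$ whenever $\alpha<\beta$.
\item For $\sigma\geq\theta$, a $\theta$-monotone $\vec f$ \emph{stabilises modulo $\sigma$ at $\alpha$} if $|[f_\alpha<f_\beta]|<\sigma$ for all $\beta>\alpha$. It \emph{stabilises modulo $\sigma$} if it does so at some $\alpha<\lambda$.
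\end{enumerate}
\end{definition}

If $\alpha'\leq\alpha<\beta\leq\beta'$, then
$$[f_\alpha<f_\beta]\s[f_{\alpha'}<f_{\beta'}]\cup[f_{\alpha'}>f_\alpha]\cup[f_\beta>f_{\beta'}].$$
This yields the following, which we use without comment.

\begin{observation}
Let $\vec f$ be $\theta$-monotone. If it stabilises modulo $\sigma$ at $\alpha$, then it does so at every larger ordinal. If $|X|>\theta$ and it does not stabilise modulo $|X|$, then some cofinal subsequence of it is a $<_\theta$-chain.
\end{observation}

\begin{definition}
Let $\vec f$ be $\theta$-monotone. A \emph{test} is a set $B$ of pairs $(i,c)$, where $i\in X$ and $c$ is an ordinal. For $\alpha<\beta<\lambda$ put
$$B(\alpha,\beta):=\{i\mid\text{there is $c$ with }(i,c)\in B\text{ and }f_\alpha(i)\leq c<f_\beta(i)\}.$$
We call $B$ \emph{$\theta$-active} if for every $\alpha$ there is $\beta>\alpha$ with $|B(\alpha,\beta)|\geq\theta$.
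\end{definition}

As above,
\begin{equation}\label{mono}
\alpha'\leq\alpha<\beta\leq\beta'\quad\text{implies}\quad|B(\alpha,\beta)\setminus B(\alpha',\beta')|<\theta.
\end{equation}
The next lemma isolates the argument of \cite{shelah}, and the one after it is essentially Theorem~\ref{inamdar}(i). We include the proofs since we need these particular formulations.

\begin{lemma}\label{tests}
Let $\vec f$ be $\theta$-monotone of length $\lambda$, and suppose that $\theta\leq\rho$ and $\rho^{++}<\lambda$. Then there is $E\s X$ of size at most $\rho^+$ which meets the domain of every $\theta$-active test of size at most $\rho$.
\end{lemma}

\begin{proof}
Take a maximal family of $\theta$-active tests of size at most $\rho$ with pairwise disjoint domains. If it has at most $\rho^+$ members, then the union of their domains is as required.

Otherwise, let $\mathcal B$ be a subfamily of size $\rho^{++}$. By \eqref{mono} and the regularity of $\lambda$, there is an increasing sequence $\seq{\alpha_\xi\mid\xi<\rho^+}$ such that $|B(\alpha_\xi,\alpha_{\xi+1})|\geq\theta$ for all $B\in\mathcal B$ and $\xi<\rho^+$. The set $\bigcup_{\xi<\zeta<\rho^+}[f_{\alpha_\xi}>f_{\alpha_\zeta}]$ has size at most $\rho^+$, so it is disjoint from the domain of some $B\in\mathcal B$. For each $\xi<\rho^+$ choose $(i,c)\in B$ with $f_{\alpha_\xi}(i)\leq c<f_{\alpha_{\xi+1}}(i)$. As $|B|\leq\rho$, the same pair is chosen for some $\xi<\zeta$. This gives
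$$c<f_{\alpha_{\xi+1}}(i)\leq f_{\alpha_\zeta}(i)\leq c,$$
a contradiction.
\end{proof}

\begin{lemma}\label{double}
Suppose that $\theta\leq\rho$ and $|X|,|C|\leq\rho^{++}<\lambda$, where $C$ is a set of ordinals. Then every $\theta$-monotone sequence of length $\lambda$ in $\fsp XC$ stabilises modulo $\rho^{++}$.
\end{lemma}

\begin{proof}
Let $E$ be given by Lemma~\ref{tests}. Since $\cof([\rho^{++}]^\rho,\s)=\rho^{++}$, there is a cofinal family $\mathcal B$ in $[(X\setminus E)\times C]^{\leq\rho}$ of size at most $\rho^{++}$. None of its members is $\theta$-active. So by \eqref{mono} there is a single $\alpha<\lambda$ such that $|B(\alpha,\beta)|<\theta$ for all $B\in\mathcal B$ and $\beta>\alpha$.

Let $\beta>\alpha$. If $[f_\alpha<f_\beta]\setminus E$ had a subset $x$ of size $\theta$, then some $B\in\mathcal B$ would contain $\{(i,f_\alpha(i))\mid i\in x\}$, and we would have $x\s B(\alpha,\beta)$. Hence $|[f_\alpha<f_\beta]|\leq\rho^+$.
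\end{proof}

\subsection{PCF theory}

A set $\fa$ of regular cardinals is \emph{progressive} if $|\fa|<\min(\fa)$. We write $J_{<\lambda}[\fa]$ for the ideal of those $\fb\s\fa$ with $\pcf(\fb)\s\lambda$. Products of ordinals are ordered pointwise. The following results are due to Shelah \cite{shelah94}; see also \cite[\S\S3, 4, 7]{abrahammagidor}.

\begin{fact}\label{pcffacts}
Let $\fa$ be an infinite progressive set.
\begin{enumerate}
\item $\pcf(\fa)$ has a largest element, and $\cf(\prod\fa)=\max\pcf(\fa)$.
\item Every subset of $\prod\fa$ of size less than $\lambda$ is bounded modulo $J_{<\lambda}[\fa]$.
\item If $\fa$ is an interval of regular cardinals, then so is $\pcf(\fa)$, and $|\pcf(\fa)|<|\fa|^{+4}$. Consequently, if also $\fa\s\aleph_\xi$, then $\max\pcf(\fa)<\aleph_{|\xi|^{+4}}$.
\end{enumerate}
\end{fact}

We also use the revised GCH.

\begin{fact}[{\cite[Theorem 0.1]{she460}}]\label{rgch}
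Let $\varkappa$ be an uncountable strong limit cardinal and $\mu\geq\varkappa$. For every sufficiently large regular $\sigma<\varkappa$ there is $\mathcal P\s[\mu]^\sigma$ of size $\mu$ such that each element of $[\mu]^\sigma$ is covered by fewer than $\sigma$ members of $\mathcal P$.
\end{fact}

\section{\texorpdfstring{The space $({}^\kappa2,<_\theta)$}{The first space}}\label{sectionsets}

The proof of Lemma~\ref{double} depends on a small cofinal family of tests, and on a general $\kappa$ there may be none. We get around this by showing that, in a least counterexample, a long enough piece of the sequence lives on a set of size $\theta^{++}$. Theorem~A is the case $\lambda=\kappa^+$ of the following.

\begin{theorem}\label{sets}
Suppose that $\lambda>|X|,\theta^{++}$. Then every $\theta$-monotone sequence $\seq{S_\alpha\mid\alpha<\lambda}$ of subsets of $X$ stabilises modulo $\theta^{++}$.
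\end{theorem}

\begin{proof}
We argue by induction on $|X|$. If $|X|\leq\theta^{++}$, this is Lemma~\ref{double} with $\rho=\theta$. So assume that $X=\kappa$ is a cardinal with $\theta^{+3}\leq\kappa<\lambda$.

For each $\delta<\kappa$ the induction hypothesis applies to $\seq{S_\alpha\cap\delta\mid\alpha<\lambda}$. Since $\kappa<\lambda$, there is $\alpha_0<\lambda$ such that
$$|(S_\beta\setminus S_{\alpha_0})\cap\delta|\leq\theta^+\quad\text{for all }\delta<\kappa\text{ and }\beta>\alpha_0.$$
Thus every proper initial segment of $S_\beta\setminus S_{\alpha_0}$ has size at most $\theta^+$, and so this set has order type at most $\theta^{++}$.

Suppose that the sequence does not stabilise modulo $\theta^{++}$. Starting from $\alpha_0$, choose an increasing sequence $\seq{\alpha_\xi\mid\xi<\theta^{+3}}$ such that $|S_{\alpha_{\xi+1}}\setminus S_{\alpha_\xi}|\geq\theta^{++}$ for every $\xi$. As $\theta^{+3}<\lambda$, some $\beta<\lambda$ lies above all the $\alpha_\xi$. Put $A:=S_\beta\setminus S_{\alpha_0}$, so that $|A|\leq\theta^{++}$. For every $\xi$ we have
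$$(S_{\alpha_{\xi+1}}\setminus S_{\alpha_\xi})\setminus A\s(S_{\alpha_{\xi+1}}\setminus S_\beta)\cup(S_{\alpha_0}\setminus S_{\alpha_\xi}),$$
and the right-hand side has size less than $\theta$. Therefore $\seq{S_{\alpha_\xi}\cap A\mid\xi<\theta^{+3}}$ is a $\theta$-monotone sequence of subsets of $A$ which does not stabilise modulo $\theta^{++}$. This contradicts Lemma~\ref{double}, applied with $\rho=\theta$ and length $\theta^{+3}$.
\end{proof}

A $\ll_\theta$-chain remains a chain when restricted to any set of size greater than $\theta$, whereas a $<_\theta$-chain need not. Two applications of Theorem~\ref{sets} let us pass from the latter to the former, at the price of enlarging $\theta$.

\begin{corollary}\label{strict}
Suppose that $\theta^{+4}<\kappa<\lambda$, and let $\seq{f_\alpha\mid\alpha<\lambda}$ be a $<_\theta$-chain of functions on $\kappa$. Then there are $Y\in[\kappa]^\kappa$ and an unbounded $U\s\lambda$ such that $\seq{f_\alpha\restriction Y\mid\alpha\in U}$ is a $\ll_{\theta^{+4}}$-chain.
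\end{corollary}

\begin{proof}
For each $\alpha$, the sequence of sets $\seq{[f_\alpha<f_\beta]\mid\alpha<\beta<\lambda}$ is $\theta$-monotone. By Theorem~\ref{sets} there are $s(\alpha)>\alpha$ and $Y_\alpha\in[\kappa]^\kappa$ such that
$$|[f_\alpha<f_\beta]\mathbin{\triangle}Y_\alpha|\leq\theta^+\quad\text{for all }\beta\geq s(\alpha).$$
If $\alpha<\alpha'<\beta$, then $[f_{\alpha'}<f_\beta]\s[f_\alpha<f_\beta]\cup[f_\alpha>f_{\alpha'}]$. Taking $\beta$ large, we get $|Y_{\alpha'}\setminus Y_\alpha|\leq\theta^+$. So $\seq{\kappa\setminus Y_\alpha\mid\alpha<\lambda}$ is $\theta^{++}$-monotone. By Theorem~\ref{sets} with $\theta^{++}$ in place of $\theta$, it stabilises modulo $\theta^{+4}$ at some $\alpha^*$.

Let $Y:=Y_{\alpha^*}$, and choose an unbounded $U\s\lambda\setminus\alpha^*$ such that $s(\alpha)\leq\beta$ whenever $\alpha<\beta$ are in $U$. For such $\alpha,\beta$ we have $|Y\setminus[f_\alpha<f_\beta]|<\theta^{+4}$.
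\end{proof}

\section{\texorpdfstring{The space $({}^\kappa\mu,<_\theta)$}{The second space}}\label{sectionweak}

We first extend Lemma~\ref{double} to all successor cardinals above $\theta^+$.

\begin{lemma}\label{successor}
Suppose that $\kappa$ is a successor cardinal with $\theta^+<\kappa<\lambda$, and that $C$ is a set of at most $\kappa$ ordinals. Then every $\theta$-monotone sequence of length $\lambda$ in $\fsp\kappa C$ stabilises modulo $\kappa$.
\end{lemma}

\begin{proof}
Let $\kappa=\nu^+$. If $\nu$ is a successor, apply Lemma~\ref{double}. So assume that $\nu$ is a limit cardinal, and put $\vartheta:=\theta^{+4}<\nu$. If the lemma fails, then Corollary~\ref{strict} gives, after renaming, a $\ll_\vartheta$-chain $\seq{f_\alpha\mid\alpha<\lambda}$ in $\fsp\kappa C$. Choose $\rho\in\{\vartheta,\vartheta^+\}$ different from $\cf(\nu)$.

\begin{claim}
Every $x\in[\kappa]^\rho$ is the domain of a $\vartheta$-active test of size less than $\nu$.
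\end{claim}

\begin{why}
Write $C$ as an increasing union $\bigcup_{\delta<\kappa}C_\delta$ of sets of size at most $\nu$. Write each $C_\delta$ as an increasing union $\bigcup_{j<\cf(\nu)}C_{\delta,j}$ of sets of size less than $\nu$. For any $\alpha$, the image of $x$ under $f_\alpha$ is contained in some $C_\delta$. As $\rho$ is regular and differs from $\cf(\nu)$, there is then $j$ such that
$$|\{i\in x\mid f_\alpha(i)\in C_{\delta,j}\}|=\rho.$$
Since $\kappa<\lambda$, one pair $(\delta,j)$ works for unboundedly many $\alpha$. Let $B:=x\times C_{\delta,j}$. For each of these $\alpha$ we have $|B(\alpha,\alpha+1)|=\rho$, because $f_\alpha\ll_\vartheta f_{\alpha+1}$. So $B$ is $\vartheta$-active by \eqref{mono}.
\end{why}

Partition $\kappa$ into $\kappa$ sets of size $\rho$, and apply the claim to each of them. Since $\kappa=\nu^+$, there is $\sigma\in[\vartheta,\nu)$ such that $\kappa$ of the resulting tests have size at most $\sigma$. By Lemma~\ref{tests}, a set of size at most $\sigma^+<\kappa$ meets all of their domains. This is impossible, as the domains are pairwise disjoint.
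\end{proof}

The next theorem contains Theorem~B. Its first claim is the usual construction of a least upper bound from PCF theory (compare \cite[\S2]{abrahammagidor}), with Lemma~\ref{successor} supplying the required stabilisation.

\begin{theorem}\label{equivalence}
Suppose that $\kappa>\theta^+$ is a successor cardinal, $\gamma$ is an ordinal, and $\lambda>\kappa,\gamma$. The following are equivalent:
\begin{enumerate}
\item $(\fsp\kappa\gamma,<_\theta)$ has a chain of length $\lambda$;
\item $(\fsp\kappa\gamma,\ll_\theta)$ has a chain of length $\lambda$;
\item there is a set $\fa$ of $\kappa$ regular cardinals in the interval $(\kappa,|\gamma|]$ such that $\max\pcf(\fb)\geq\lambda$ for every $\fb\in[\fa]^\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\fa$ is as in (iii), then it is progressive and $J_{<\lambda}[\fa]\s[\fa]^{<\theta}$. Using Fact~\ref{pcffacts}(ii) we can recursively build a $\ll_\theta$-chain of length $\lambda$ in $\prod\fa\s\fsp\fa\gamma$. So (iii) implies (ii), and clearly (ii) implies (i).

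Now let $\seq{f_\alpha\mid\alpha<\lambda}$ be a chain as in (i). By Lemma~\ref{successor} we have $|\gamma|>\kappa$, and hence $\lambda>\kappa^+$. For functions on $\kappa$, write $f\leq^*h$ if $|[f>h]|<\kappa$. Call $h$ an \emph{upper bound} if $f_\alpha\leq^*h$ for every $\alpha$.

For $C\s\gamma+1$ with $\gamma\in C$ and $|C|\leq\kappa$, define
$$f^C_\alpha(i):=\min(C\setminus f_\alpha(i)).$$
The sequence $\seq{f^C_\alpha\mid\alpha<\lambda}$ is $\theta$-monotone, so by Lemma~\ref{successor} it stabilises modulo $\kappa$ at some $\alpha_C$. Put $g_C:=f^C_{\alpha_C}$. Then $g_C$ is an upper bound, and $g_C\leq^*h$ for every upper bound $h$ with values in $C$.

\begin{claim}
There is an upper bound $g:\kappa\to\gamma+1$ such that $g\leq^*h$ for every upper bound $h$.
\end{claim}

\begin{why}
Suppose not. We define an increasing sequence $\seq{C_\xi\mid\xi<\kappa^+}$ of sets as above, starting with $\{\gamma\}$ and taking unions at limits. Given $C_\xi$, there is an upper bound $h$ with $|[h<g_{C_\xi}]|=\kappa$, and we may assume that its values are at most $\gamma$. Let $C_{\xi+1}:=C_\xi\cup\im(h)$. Then $|[g_{C_{\xi+1}}<g_{C_\xi}]|=\kappa$.

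Choose $\alpha<\lambda$ above all the $\alpha_{C_\xi}$. For every $\xi<\kappa^+$ there is then $i<\kappa$ with $f_\alpha^{C_{\xi+1}}(i)<f_\alpha^{C_\xi}(i)$. However, for fixed $i$ the ordinals $f_\alpha^{C_\xi}(i)$ are non-increasing in $\xi$, so each $i$ serves only finitely many $\xi$. This is a contradiction.
\end{why}

Fix such a $g$.

\begin{claim}\label{exact}
For every ordinal-valued $h$ on $\kappa$ there is $\alpha$ with $|[f_\alpha\leq h<g]|<\kappa$.
\end{claim}

\begin{why}
The sets $[f_\alpha>h]$ form a $\theta$-monotone sequence, which by Theorem~\ref{sets} stabilises modulo $\kappa$ at some $\alpha$. The function which equals $g$ on $[f_\alpha>h]$ and $h$ elsewhere is then an upper bound. Now use the choice of $g$.
\end{why}

Similarly, the sequence of sets $[f_\alpha\geq g]$ stabilises modulo $\kappa$ at some $\alpha_0$. Let $Y:=[f_{\alpha_0}<g]$. Then
\begin{equation}\label{below}
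|Y\cap[f_\alpha\geq g]|<\kappa\quad\text{for every }\alpha<\lambda.
\end{equation}
Also $[f_{\alpha_0}<f_{\alpha_0+1}]\s Y\cup[f_{\alpha_0+1}>g]$, so that $|Y|=\kappa$.

\begin{claim}
The set $W:=\{i\in Y\mid\cf(g(i))\leq\kappa\}$ has size less than $\kappa$.
\end{claim}

\begin{why}
Choose $C$ as above which contains a cofinal subset of $g(i)$ for every $i\in W$. When $g(i)$ is a successor ordinal, this means that $C$ contains its predecessor. If $i\in W$ and $f_{\alpha_C}(i)<g(i)$, then $g_C(i)<g(i)$. The claim follows from \eqref{below} and $g\leq^*g_C$.
\end{why}

Call $x\in[Y]^\theta$ \emph{thin} if $\cf(\prod_{i\in x}g(i))<\lambda$.

\begin{claim}
There is no family of $\kappa$ pairwise disjoint thin sets.
\end{claim}

\begin{why}
Suppose that $\mathcal X$ is such a family. Consider those $x\in\mathcal X$ for which $|x\cap[f_\alpha\geq g]|=\theta$ for some $\alpha$. By monotonicity and $\kappa<\lambda$, a single $\alpha$ works for all of them. So by \eqref{below} there are fewer than $\kappa$ of them, and we may discard them.

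Let $x\in\mathcal X$, and fix a cofinal $F\s\prod_{i\in x}g(i)$ of size less than $\lambda$. For every $\alpha$, we have $f_\alpha(i)<g(i)$ for all but fewer than $\theta$ points $i\in x$. So some member of $F$ dominates $f_\alpha\restriction x$ at all but fewer than $\theta$ points. One member $h_x\in F$ does this for unboundedly many $\alpha$, and therefore for all $\alpha$.

Let $h$ be any ordinal-valued function on $\kappa$ extending all the $h_x$. For every $\alpha$, the set $[f_\alpha\leq h<g]$ meets every member of $\mathcal X$, and so has size $\kappa$. This contradicts Claim~\ref{exact}.
\end{why}

Remove from $Y$ the set $W$ and the union of a maximal disjoint family of thin sets. What remains is a set $Z$ of size $\kappa$ with no thin subset. Let
$$\fa:=\{\cf(g(i))\mid i\in Z\},$$
a set of regular cardinals in $(\kappa,|\gamma|]$. If $\cf(g(i))=\sigma$ for all $i$ in some $x\in[Z]^\theta$, then $\cf(\prod_{i\in x}g(i))=\sigma<\lambda$, since $\sigma>\theta$. This would make $x$ thin. So each value is taken fewer than $\theta$ times on $Z$, and $|\fa|=\kappa$.

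Finally, given $\fb\in[\fa]^\theta$, choose $x\s Z$ which is mapped bijectively onto $\fb$ by $i\mapsto\cf(g(i))$. By Fact~\ref{pcffacts}(i),
$$\max\pcf(\fb)=\cf\Bigl(\prod\fb\Bigr)=\cf\Bigl(\prod_{i\in x}g(i)\Bigr)\geq\lambda.\qedhere$$
\end{proof}

Let $\fa$ be as in clause (iii). We cut the first $\kappa$ elements of $\fa$ into consecutive blocks $\seq{\fb_\epsilon\mid\epsilon<\kappa}$ of order type $\theta$, and put $\nu_\epsilon:=\sup(\fb_\epsilon)$. The $\nu_\epsilon$ are distinct singular cardinals below $|\gamma|$, and every non-empty end segment $\fb$ of $\fb_\epsilon$ satisfies $\max\pcf(\fb)\geq\lambda$. We use this notation in the next two proofs.

\begin{corollary}\label{weakhypothesis}
Suppose that $\theta$ is regular, $\mu\geq\theta^{++}$, and $(\fsp{\theta^{++}}\mu,<_\theta)$ has a chain of length $\mu^+$. Then at least $\theta^{++}$ singular cardinals $\nu<\mu$ of cofinality $\theta$ satisfy $\pp(\nu)>\mu$.
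\end{corollary}

\begin{proof}
Take $\kappa=\theta^{++}$, $\gamma=\mu$ and $\lambda=\mu^+$. An ultrafilter on $\fb_\epsilon$ which contains no bounded set is disjoint from $J_{<\lambda}[\fb_\epsilon]$. By Fact~\ref{pcffacts}(ii), the corresponding ultraproduct has cofinality at least $\lambda$. So $\pp(\nu_\epsilon)\geq\lambda$.
\end{proof}

Shelah's Weak Hypothesis implies that, for each $\lambda$, only countably many singular $\nu<\lambda$ have $\pp(\nu)\geq\lambda$. Together with Theorem~\ref{inamdar}(iii) for $\mu<\theta^{++}$, the corollary shows that it implies Conjecture~\ref{conjecture}.

\begin{corollary}\label{fixed}
Suppose that $\kappa>\theta^+$ is a successor cardinal, $\lambda>\kappa,\gamma$, and $(\fsp\kappa\gamma,<_\theta)$ has a chain of length $\lambda$. If $\aleph_{\nu^{+4}}\leq\lambda$ for every infinite cardinal $\nu<|\gamma|$, then there are at least $\kappa$ fixed points below $|\gamma|$.
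\end{corollary}

\begin{proof}
We check that each $\nu_\epsilon$ is a fixed point. Suppose that $\nu_\epsilon=\aleph_\xi>\xi$. The set $\fc$ of regular cardinals in $(|\xi|,\nu_\epsilon)$ is a progressive interval, and it contains a non-empty end segment of $\fb_\epsilon$. By Fact~\ref{pcffacts}(iii),
$$\lambda\leq\max\pcf(\fc)<\aleph_{|\xi|^{+4}}.$$
As $|\xi|<|\gamma|$, this contradicts the hypothesis.
\end{proof}

We can now prove Theorem~C, again with an ordinal in place of $\mu$.

\begin{theorem}\label{nochains}
Suppose that $\theta^+<\kappa$ and $\lambda>\kappa,\gamma$, and that one of the following holds:
\begin{enumerate}
\item $\gamma<\aleph_\kappa$;
\item $\kappa\geq\beth_\omega(\theta)$;
\item $|\gamma|\leq\kappa$, and there are fewer than $\kappa$ fixed points below $\kappa$.
\end{enumerate}
Then $(\fsp\kappa\gamma,<_\theta)$ has no chain of length $\lambda$.
\end{theorem}

\begin{proof}
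Suppose that there is such a chain, and let $\vartheta:=\theta^{+4}$. By Corollary~\ref{strict} and restriction,
\begin{equation}\label{restrict}
\text{if }\vartheta<\sigma\leq\kappa,\text{ then }(\fsp\sigma\gamma,\ll_\vartheta)\text{ has a chain of length }\lambda.
\end{equation}

(i) If $\kappa$ is a successor, then Theorem~\ref{equivalence} gives $\kappa$ cardinals which are at most $\gamma$, contrary to $\gamma<\aleph_\kappa$. If $\kappa$ is a limit, choose a successor $\sigma\in(\vartheta^+,\kappa)$ with $\gamma<\aleph_\sigma$. Then \eqref{restrict} contradicts the successor case for $\vartheta$ and $\sigma$.

(ii) Let $\varkappa:=\beth_\omega(\theta)$ and $\mu:=|\gamma|$. By (i) we may assume that $\mu\geq\varkappa$. Choose a regular $\sigma\in(\vartheta,\varkappa)$ for which Fact~\ref{rgch} holds, and transfer the family $\mathcal P$ to the set $\sigma\times\gamma$. The graphs of the functions given by \eqref{restrict} are $\lambda$ subsets of $\sigma\times\gamma$ of size $\sigma$, and any two of them meet in fewer than $\sigma$ points. Each graph has a subset of size $\sigma$ which is contained in a member of $\mathcal P$. The members of $\mathcal P$ have only $\mu\cdot2^\sigma=\mu<\lambda$ subsets in total, so two graphs share a subset of size $\sigma$. This is a contradiction.

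(iii) By (i) we may assume that $\kappa=\aleph_\kappa$. Choose a successor $\sigma\in(\vartheta^+,\kappa)$ greater than the number of fixed points below $\kappa$. For $\nu<|\gamma|$ we have $\aleph_{\nu^{+4}}<\kappa<\lambda$. So \eqref{restrict} contradicts Corollary~\ref{fixed} for $\vartheta$ and $\sigma$.
\end{proof}

\section{\texorpdfstring{The space $({}^\kappa\kappa,\ll_\theta)$}{The third space}}\label{sectionstrong}

The last function in a chain of length $\kappa+1$ bounds the values of all the others. This allows us to apply the previous section below $\kappa$. When $\kappa<\theta^{+\omega}$, the argument needs only the theorem of \cite{shelah}.

\begin{proof}[Proof of Theorem D]
The constant functions form a chain of length $\kappa$. It remains to refute the existence of a chain $\seq{f_\alpha\mid\alpha\leq\kappa}$.

Suppose that $X\s\kappa$ has size $\sigma>\theta$ and that $f_\kappa$ maps $X$ into $\gamma$. For $\alpha<\kappa$, restrict $f_\alpha$ to $X$ and change its value to $0$ on $[f_\alpha\geq f_\kappa]$. This alters fewer than $\theta$ values of each function. So in this situation
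\begin{equation}\label{bounded}
(\fsp\sigma\gamma,\ll_\theta)\text{ has a chain of length }\kappa.
\end{equation}

First assume that $\kappa=\nu^+$. Then $\nu>\theta^+$, and $\nu$ is not $\theta$-exceptional. Taking $X=\nu$, we obtain \eqref{bounded} with $\sigma=\nu$ and some $\gamma<\nu^+$. This contradicts clause (ii) or clause (iii) of Theorem~\ref{nochains}.

Now assume that $\kappa$ is a limit cardinal. Let $\sigma\in(\theta^+,\kappa)$ be any successor cardinal other than $\cf(\kappa)$. Then $f_\kappa$ is bounded in $\kappa$ on a set of size $\sigma$, so \eqref{bounded} holds for some $\gamma\in[\sigma,\kappa)$. In particular, $(\fsp\sigma\gamma,\ll_\theta)$ has a chain of length $\lambda$ for every regular $\lambda\in(\gamma,\kappa)$. As $\kappa$ is not $\theta$-exceptional, one of the following four cases applies.

\textbf{Case 1: $\kappa<\aleph_\kappa$.} Choose $\sigma$ with $\kappa<\aleph_\sigma$, and let $\lambda=|\gamma|^+$. This contradicts Theorem~\ref{nochains}(i).

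\textbf{Case 2: $\kappa=\aleph_\kappa$, and there are fewer than $\kappa$ fixed points below $\kappa$.} Choose $\sigma$ greater than their number, and let $\lambda=(\aleph_{|\gamma|^{+4}})^+<\kappa$. This contradicts Corollary~\ref{fixed}.

\textbf{Case 3: $\kappa>\beth_\omega(\theta)$.} Choose $\sigma>\beth_\omega(\theta)$, and let $\lambda=|\gamma|^+$. This contradicts Theorem~\ref{nochains}(ii).

\textbf{Case 4: $\kappa=\beth_\omega(\theta)$.} Here $\kappa$ is a strong limit, so $|\fsp\sigma\gamma|<\kappa$. This contradicts \eqref{bounded}.
\end{proof}

\end{document}
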